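# Bias-adjusted spectral attacks on block-local pseudorandom generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generators whose seed consists of $n$ symbols from an alphabet of size $q$, and whose output bits are arbitrary functions of $k$ symbols each. We show that every such generator can be distinguished from a uniform string in polynomial time once its output length exceeds $(n\min\{n,q\})^{k/2}$ by a logarithmic factor. For odd $k$, earlier attacks lose a power of $n$ or of $q$. Our test filters the truth tables, forms a sum of squares, and deletes the terms that come from overlapping outputs. Its analysis rests on a self-normalized concentration inequality for random matrix series. We also construct generators that fool all polynomials of polylogarithmic degree up to a polylogarithmic factor below the same threshold.

## 1 Introduction

A pseudorandom generator maps a short random seed to a longer string that no efficient test can tell from a uniform one. In the simplest candidates, each output bit depends on only $k$ bits of the seed. Such local constructions go back to Goldreich (2000); see Mossel et al. (2006) and the survey of Applebaum (2016). A basic question is how long the output can be.

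In some applications the seed is divided into $n$ blocks, each taking $q$ values, and an output bit may read $k$ entire blocks. Lin and Tessaro (2017) introduced these *block-local* generators to construct indistinguishability obfuscation. There $q$ is polynomially large and the required output length grows with $q$, so the dependence of an attack on $q$ matters as much as its dependence on $n$.

This dependence has remained unsettled. Barak et al. (2018) broke every block-local generator with $\tilde O(q^kn^{\lceil k/2\rceil})$ outputs. For $k=2$, Lombardi and Vaikuntanathan (2017) reached $\tilde O(qn)$ when all outputs use the same predicate, and left the case of different predicates open. Two other lines of work give attacks:

- Semirandom refutation of Boolean constraints attains $n^{k/2}$ for every $k$ (Abascal et al., 2021; Guruswami et al., 2022). Reducing to it by a character expansion costs a factor $q^k$.
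- Awasthi et al. (2015) proved regret $O(\sqrt{nqT})$ over $T$ rounds for the online local learning algorithm of Christiano (2014). Running it on the outputs, with tuples of blocks merged, gives an attack at $(nq)^{\lceil k/2\rceil}$. The correct polynomial-time exponent for even $k$ is therefore implicit in their work.

Recent results beyond the Boolean alphabet concern linear equations (Kocurek and Manohar, 2025) or random instances over a fixed alphabet (Chan et al., 2026). For $k=3$ and $q=\sqrt n$, none of the three general attacks above improves on the bound $\tilde O(n^3)$ given by the pigeonhole principle.

Our main result is an attack at $\tilde O((n\min\{n,q\})^{k/2})$ outputs for every $k$, with no assumption on the predicates or on which blocks they read. In the example above it needs $\tilde O(n^{9/4})$ outputs. The test is described in Section 2 and its guarantees in Section 3. Squaring to handle odd arity is classical (Coja-Oghlan et al., 2007; Allen et al., 2015; Barak and Moitra, 2016). As in Lei and Lin (2023), we delete the diagonal of a sum of squares, decouple the remainder, and treat it as a linear series with matrix coefficients. Our split of the outputs into two sides follows Alrabiah et al. (2023). The new work lies in paying only $q^{k/2}$ for arbitrary truth tables. For this we filter the tables one slice at a time, and decouple the blocks as well as the outputs. Section 4 gives the resulting inequalities.

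We complement the attack with a matching lower bound, in Section 5, for tests given by low-degree polynomials (Hopkins, 2018). This identifies $(n\min\{n,q\})^{k/2}$ as the threshold within that standard model. An unconditional lower bound against all efficient tests would imply $\mathrm P\ne\mathrm{NP}$.

## 2 Distinguishing a Block-Local Generator

Fix $k\ge2$, and let $n\ge k$ and $q\ge2$. A map $G:[q]^n\to\{\pm1\}^m$ is *$k$-block-local* if
$$
G_t(x)=P_t(x_{v_{t,1}},\dots,x_{v_{t,k}}),\qquad 1\le t\le m,
$$
for distinct blocks $v_{t,1},\dots,v_{t,k}$ and predicates $P_t:[q]^k\to\{\pm1\}$. A test is given these tuples, the truth tables, and a string $y\in\{\pm1\}^m$. It should accept when $y=G(x)$ for a uniform seed $x$, and reject when $y$ is uniform.

### 2.1 From correlations to spectral checks

Our spectral tests are built from one primitive. Fix an integer $\Lambda\ge1$. Given real matrices $(M_t)_{t\in T}$ and a *level* $\tau>0$, put
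$$
X=\sum_{t\in T}y_tM_t,\qquad W_1=\sum_{t\in T}M_tM_t^\top,\qquad W_2=\sum_{t\in T}M_t^\top M_t .
$$
The corresponding *check* passes if
$$
\big\|(W_1+\tau I)^{-1/2}X(W_2+\tau I)^{-1/2}\big\|^2\le \Lambda/\tau . \tag{1}
$$
This is equivalent to $X^\top(W_1+\tau I)^{-1}X\preceq(\Lambda/\tau)(W_2+\tau I)$, so for rational data it can be decided exactly in polynomial time. A test runs a list of checks and accepts if any of them fails.

For even $k$ one check suffices. We write each truth table as a matrix, with half of the blocks indexing the rows and half indexing the columns. The seed then supplies a vector on which $X$ is too large for (1) to hold.

### 2.2 Why the squares must be adjusted

For $k=2h+1$ the blocks cannot be split evenly, and the same check needs $(nq)^{h+1}$ outputs. Instead, call one block $c_t$ of each output its *center*. Let $w_t\in\{\pm1\}^q$ list the values that output $t$ would take as its center symbol varies. If $y=G(x)$, then coordinate $x_c$ of $\sum_{t:c_t=c}y_tw_t$ is the number of outputs with center $c$. Hence
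$$
\frac{m^2}{n}\le\sum_c\Big\|\sum_{t:c_t=c}y_tw_t\Big\|^2=mq+\sum_{s\ne t,\ c_s=c_t}y_sy_t\langle w_s,w_t\rangle .
$$
The term $mq$ is a bias that does not depend on $y$. Each remaining term depends on the seed through $4h$ blocks, which can be split evenly.

To reach $(nq)^{k/2}$, the inner products must behave as if they had size $\sqrt q$, although they can be as large as $q$. Aligned truth tables can prevent this, and so can pairs of outputs that share a second block. We filter out the former and delete the latter along with the bias.

### 2.3 The bias-adjusted test

Let $k=2h+1$ and $q\le n$. A random partition of the blocks into $k$ parts leaves, in expectation, a fraction $k!/k^k$ of the outputs reading one block from each part. We find such a partition by conditional expectations and keep only those outputs. In this subsection and in Section 4, $m$ denotes their number.

Output $t$ now reads a center $c_t$ from the first part, a tuple $\alpha_t$ from the next $h$ parts, and a tuple $\beta_t$ from the last $h$ parts. We call $\alpha_t\cup\beta_t$ its *petal*. Fix $\varepsilon\in(0,1)$ with $1/\varepsilon$ an integer, and put
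$$
N=n^h,\qquad Q=q^h,\qquad D=\frac mn,\qquad \theta=64\Lambda q,\qquad V=\frac{8\Lambda qQ^2m^2}{n}.
$$
Identify the values $x_\alpha,x_\beta$ of tuples with elements of $[Q]$. For $\xi\in[q]$, let $P_t^\xi$ be the $Q\times Q$ matrix obtained from $P_t$ by giving the center the value $\xi$.

**Filtering.** Define
$$
S^\xi_{c,\alpha}=Q^{-2}\sum_{t:(c_t,\alpha_t)=(c,\alpha)}P_t^\xi (P_t^\xi)^\top,\qquad
\tilde S^\xi_{c,\beta}=Q^{-2}\sum_{t:(c_t,\beta_t)=(c,\beta)}(P_t^\xi)^\top P_t^\xi .
$$
With the same indices, let $\Pi=S(S+\theta I)^{-1}$ and $\tilde\Pi=\tilde S(\tilde S+\theta I)^{-1}$. When these multiply $P_t^\xi$, their indices are those of $t$ and $\xi$. Then $P_t^\xi=E_t^\xi+F_t^\xi+H_t^\xi$, where
$$
E_t^\xi=\Pi P_t^\xi,\qquad F_t^\xi=(I-\Pi)P_t^\xi\tilde\Pi,\qquad H_t^\xi=(I-\Pi)P_t^\xi(I-\tilde\Pi).
$$
The *left flattening* of a family $(Y_t^\xi)$ consists of matrices $M_t$ with rows $(c,\alpha,\xi,a)$ and columns $(\beta,b)$. The entry of $M_t$ at $((c_t,\alpha_t,\xi,a),(\beta_t,b))$ is $Y_t^\xi(a,b)$, and all other entries vanish. The *right flattening* exchanges the roles of $(\alpha,a)$ and $(\beta,b)$.

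**Squaring.** Let $p_t(a,b)=(H_t^\xi(a,b))_{\xi\in[q]}\in\mathbb R^q$, and set
$$
\Omega_c=Q^{-2}\sum_{t:c_t=c}\sum_{a,b}p_t(a,b)p_t(a,b)^\top,\qquad K_c=(I+\Omega_c/D)^{-1}.
$$
Let $\mathcal F$ be a $4h$-wise independent family of uniform two-colorings of the blocks. Polynomials of degree less than $4h$ over a binary field give one with $|\mathcal F|\le(2n)^{4h}$. For $\chi\in\mathcal F$, let $L_\chi$ be the set of outputs whose petal lies entirely in the first color, and $R_\chi$ the same set for the second color. For $t\in L_\chi$, define
$$
M_t^\chi=\sum_{s\in R_\chi,\ c_s=c_t}y_s\sum_{a,b,a',b'}p_t(a,b)^\top K_{c_t}\,p_s(a',b')\;e_{(\alpha_t,a,\beta_s,b')}\,e_{(\beta_t,b,\alpha_s,a')}^\top , \tag{2}
$$
where the $e$'s are coordinate vectors.

**Checks.** The test runs the following:

1. The left flattening of $P$ and the right flattening of $(I-\Pi)P$, at level $\theta Q^2$.
2. Both flattenings of $H$, restricted to $t\in T$, at level $q\theta Q^2$, for $T=[m]$ and for each $T=R_\chi$.
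3. The matrices $(M_t^\chi)_{t\in L_\chi}$ at level $V/(\varepsilon N^2)$, for each $\chi\in\mathcal F$.

For $k\ge5$ there is one preliminary step. Set $\kappa_3=2^{11}$, $\kappa_{2h+1}=32h\,\kappa_{2h-1}$, and
$$
B_k=\kappa_k\Lambda\,\varepsilon^{1-k/2}(nq)^{k/2}.
$$
Suppose some center and some other block are read together by at least $B_{k-2}$ outputs. We then keep only those outputs and, instead of the checks above, run the test of locality $k-2$ for each of the $q^2$ values of the two blocks.

## 3 Power of the bias-adjusted test

We place no condition on $G$ other than its length. Two examples show what this includes.

**Example 1 (Hashed parities).** Let $G_t(x)=\prod_i f_{t,i}(x_{v_{t,i}})$ with unrelated functions $f_{t,i}:[q]\to\{\pm1\}$. Each predicate is simple, but no single recoding of the blocks into bits works for all outputs.

**Example 2 (Clustered outputs).** Many outputs may share several blocks and have strongly correlated tables. Results for random instances do not cover such generators.

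**Theorem 1.** *For every $k\ge2$ there are a constant $C_k$ and a deterministic polynomial-time test with the following property. Let $\varepsilon,\delta\in(0,1/2)$, and let $G:[q]^n\to\{\pm1\}^m$ be $k$-block-local with*
$$
m\ge C_k\,\varepsilon^{1-k/2}\,\big(n\min\{n,q\}\big)^{k/2}\log(nq/\delta).
$$
*Then the test accepts $G(x)$ with probability at least $1-\varepsilon$ over a uniform seed $x$, and accepts a uniform string with probability at most $\delta$.*

In particular, for $q=2^b$ and polynomially large alphabets, no pseudorandom generator of block locality $k$ has more than $O_k(2^{kb/2}n^{k/2}(b+\log n))$ outputs. The proof is in Appendix C. It shows that the adjusted sum of squares is at least $m^2/(16n)$, which is more than the checks allow.

**Remark 1 (Worst-case seeds).** The attack of Barak et al. (2018) accepts every string in the image of $G$. Ours does so when $k$ is even or $q\ge n$, by Theorem 3. In the remaining case, this stronger guarantee costs us a factor $\sqrt q$.

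**Theorem 2.** *Let $k\ge3$ be odd, $q\le n$ and $\delta\in(0,1/2)$. If $m\ge C_k\sqrt q\,(nq)^{k/2}\log(nq/\delta)$, then a deterministic polynomial-time test accepts every $G(x)$, and accepts a uniform string with probability at most $\delta$.*

**Remark 2 (Longer running times).** Fewer outputs suffice if more time is allowed. For integers $1\le\ell\le n$, define
$$
m_*(\ell)=\ell\Big(\frac n\ell\,\min\Big\{\frac n\ell,\,q\Big\}\Big)^{k/2}.
$$
The next result extends the Boolean tradeoff of Raghavendra et al. (2017) and Guruswami et al. (2022) to large alphabets. It uses a tensor-power lift of the kind found in Wein et al. (2019) and Hastings (2020).

**Theorem 3.** *Suppose that $k$ is even or that $q\ge n/\ell$, and let $\delta\in(0,1/2)$. If $m\ge C_k\,m_*(\ell)\log(nq/\delta)$, then a deterministic test running in time $\mathrm{poly}(m)\,(nq)^{O(k\ell)}$ accepts every $G(x)$, and accepts a uniform string with probability at most $\delta$.*

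## 4 Self-Normalized Matrix Inequalities

### 4.1 Linear series with matrix coefficients

The normalization in (1) is a matrix version of the degree reweighting of Hsieh et al. (2023). It lets us measure the variance on the vectors supplied by the seed, rather than in operator norm.

**Lemma 4.** *Let the $M_t$ be $d_1\times d_2$ matrices.*

*(a) If $(y_t)_{t\in T}$ are independent uniform signs, independent of the $M_t$, then (1) fails with probability at most $(d_1+d_2)\exp(-\Lambda/2)$.*

*(b) If (1) holds, then for all vectors $u,v$,*
$$
(u^\top Xv)^2\le\frac\Lambda\tau\Big(\sum_t\|M_t^\top u\|^2+\tau\|u\|^2\Big)\Big(\sum_t\|M_tv\|^2+\tau\|v\|^2\Big).
$$

We apply this first to the filtered tables. The two-sided filter resembles the row and column truncations of Haagerup and Musat (2007). For a family $(Y_t^\xi)$, write $Y_t(x)=Y_t^{x_{c_t}}(x_{\alpha_t},x_{\beta_t})$. For $T\subseteq[m]$, define vectors in $\mathbb R^q$ by
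$$
Z_T(c,\alpha,a)=\!\!\sum_{t\in T:(c_t,\alpha_t)=(c,\alpha)}\!\!y_t\,p_t(a,x_{\beta_t}),\qquad
\tilde Z_T(c,\beta,b)=\!\!\sum_{t\in T:(c_t,\beta_t)=(c,\beta)}\!\!y_t\,p_t(x_{\alpha_t},b).
$$
Let $\|Z_T\|^2$ and $\|\tilde Z_T\|^2$ be the sums of their squared norms over all indices.

**Lemma 5.** *Suppose $q\le n$ and $m\ge64\Lambda(nq)^{k/2}$. The following hold for every $x$ and $y$.*

*(a) If the checks in item 1 pass, then $|\sum_ty_tE_t(x)|\le m/4$ and $|\sum_ty_tF_t(x)|\le m/4$.*

*(b) If the checks in item 2 for $T$ pass, then $\|Z_T\|^2\le4\Lambda qQm$ and $\|\tilde Z_T\|^2\le4\Lambda qQm$.*

### 4.2 Decoupled quadratic forms

Write $p_t=p_t(x_{\alpha_t},x_{\beta_t})$. The sum of squares is
$$
\Gamma=\sum_{s,t:\ c_s=c_t}y_sy_t\,p_s^\top K_{c_t}p_t .
$$
Its adjusted version $\Gamma_0$ keeps only the ordered pairs $(s,t)$ with disjoint petals.

**Lemma 6.** *Under the conditions of Lemma 5, let $y=G(x)$ with $x$ uniform. Outside an event of probability at most $\varepsilon$, if all checks in items 2 and 3 pass, then*
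$$
|\Gamma_0|\le6\cdot16^h\Lambda\,NQ\,m\sqrt{q/(n\varepsilon)} .
$$

The proof uses the uniform seed as follows. Once the blocks are colored, the outputs in $L_\chi$ read petal symbols that are independent of everything computed from $R_\chi$. Their covariance can then be replaced by its mean, which $K_c$ controls.

## 5 A matching lower bound for low-degree tests

For a generator $G$, put
$$
\mathrm{Adv}_\ell(G)^2=\sum_{T\subseteq[m],\ 1\le|T|\le\ell}\Big(\mathbb E_x\prod_{t\in T}G_t(x)\Big)^2 .
$$
Let $U$ be a uniform string. By Parseval's identity and Cauchy–Schwarz, every polynomial $f$ of degree at most $\ell$ satisfies
$$
|\mathbb Ef(G(x))-\mathbb Ef(U)|\le \mathrm{Adv}_\ell(G)\sqrt{\operatorname{Var}f(U)} .
$$

Let $q$ be even, and fix $k$ disjoint sets of $n'=\lfloor n/k\rfloor$ blocks. Independently for each output, choose a uniform block from each set, uniform bijections $(\sigma_i,r_i):[q]\to\{\pm1\}\times[q/2]$ for $i\le k$, and a uniform table $J:[q/2]^k\to\{\pm1\}$. The predicate of that output is
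$$
P(a_1,\dots,a_k)=J(r_1(a_1),\dots,r_k(a_k))\prod_{i=1}^k\sigma_i(a_i).
$$

**Theorem 7.** *For every $k\ge2$ there is $\gamma_k>0$ such that the following holds. If $1\le\ell\le n/(2k)$, $0<\eta\le1/2$ and $m\le\gamma_k\,\eta\,m_*(\ell)$, then $\mathbb E_G\,\mathrm{Adv}_\ell(G)^2\le2\eta^2$.*

Taking $\ell$ polylogarithmic matches Theorem 1 up to polylogarithmic factors, for every $k$ and every even $q$. For even $k$, the theorem also matches the whole tradeoff of Theorem 3. It concerns low-degree tests only. For example, when $q=2$ this generator is affine, and Gaussian elimination breaks it.

## 6 Discussion

Two questions remain for odd $k$. The first is whether the factor $\sqrt q$ in Theorem 2 can be removed. A worst-case seed can align the vectors $p_t$ at a center in a way that no fixed $K_c$ anticipates, and our argument does not handle this. The second is whether Theorem 3 holds for odd $k$ when $q<n/\ell$. Theorem 7 suggests that $m_*(\ell)$ is the right threshold there too, but we have proved this only for $\ell=1$.

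It would also be useful to treat outputs that are themselves symbols from a large alphabet. A general result of that kind could place the bounds of Kocurek and Manohar (2025) for linear equations and the present bounds in one framework.

## A Proofs for the linear inequalities

**Notation.** We write $m_c$, $m_{c,\alpha}$ and $m_{c,\beta}$ for the numbers of outputs with the indicated center and tuple. There are at most $n$ centers and at most $N$ tuples of each kind. The order $\preceq$ is the positive semidefinite order.

*Proof of Lemma 4.* We use the following result of Tropp (2012, Theorem 1.5). For fixed $d_1\times d_2$ matrices $A_t$ and independent uniform signs $y_t$,
$$
\mathbb P\Big(\Big\|\sum_ty_tA_t\Big\|\ge z\Big)\le(d_1+d_2)\exp\Big(-\frac{z^2}{2\nu}\Big),\qquad \nu=\max\Big\{\Big\|\sum_tA_tA_t^\top\Big\|,\Big\|\sum_tA_t^\top A_t\Big\|\Big\}.
$$
Condition on the $M_t$, and take $A_t=(W_1+\tau I)^{-1/2}M_t(W_2+\tau I)^{-1/2}$. Since $(W_2+\tau I)^{-1}\preceq\tau^{-1}I$,
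$$
\sum_tA_tA_t^\top\preceq\tau^{-1}(W_1+\tau I)^{-1/2}W_1(W_1+\tau I)^{-1/2}\preceq\tau^{-1}I .
$$
The other sum obeys the same bound, so $\nu\le1/\tau$ and (a) follows. For (b), evaluate the matrix in (1) on $(W_1+\tau I)^{1/2}u$ and $(W_2+\tau I)^{1/2}v$. ∎

*Proof of Lemma 5.* Since $q\le\sqrt{nq}$, the hypothesis gives
$$
\theta NQ\le m,\qquad 64\Lambda NQ\le m. \tag{3}
$$
Every diagonal entry of $S^\xi_{c,\alpha}$ equals $m_{c,\alpha}/Q$. The matrix $\Pi$ is a function of $S$ with $0\preceq\Pi\preceq I$. Comparing eigenvalues gives
$$
\Pi^2\preceq S/\theta,\qquad \Pi S\Pi\preceq S,\qquad (I-\Pi)S(I-\Pi)\preceq S,\qquad (I-\Pi)S(I-\Pi)\preceq\theta I .
$$
The same facts hold for $\tilde S$ and $\tilde\Pi$. Because $(I-\tilde\Pi)^2\preceq I$,
$$
\sum_{t:(c_t,\alpha_t)=(c,\alpha)}H_t^\xi(H_t^\xi)^\top\preceq Q^2(I-\Pi)S^\xi_{c,\alpha}(I-\Pi). \tag{4}
$$
The analogous bound holds for $(H_t^\xi)^\top H_t^\xi$. Take diagonal entries and sum over $\xi$ and over the tuples. For every $x$ and $c$, this gives
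$$
\sum_{t:c_t=c}\sum_b\|p_t(x_{\alpha_t},b)\|^2\le qQm_c,\qquad \sum_{t:c_t=c}\sum_a\|p_t(a,x_{\beta_t})\|^2\le qQm_c. \tag{5}
$$

*Part (a).* Let $M_t$ be the left flattening of $P$, and set
$$
u(c,\alpha,\xi,\cdot)=1\{\xi=x_c\}\,\Pi^\xi_{c,\alpha}e_{x_\alpha},\qquad v(\beta,b)=1\{b=x_\beta\}.
$$
Then $u^\top M_tv=E_t(x)$. The facts above yield
$$
\|u\|^2\le\frac m{Q\theta},\qquad \sum_t\|M_t^\top u\|^2\le mQ,\qquad \|v\|^2\le N,\qquad \sum_t\|M_tv\|^2\le mqQ. \tag{6}
$$
Lemma 4(b) with $\tau=\theta Q^2$, followed by (3), gives
$$
\Big(\sum_ty_tE_t(x)\Big)^2\le2\Lambda m\Big(\frac{mq}\theta+NQ\Big)\le\frac{m^2}{16}.
$$
For $F$, use the right flattening of $(I-\Pi)P$, with
$$
u(c,\beta,\xi,\cdot)=1\{\xi=x_c\}\,\tilde\Pi^\xi_{c,\beta}e_{x_\beta},\qquad v(\alpha,a)=1\{a=x_\alpha\}.
$$
Then $u^\top M_tv=F_t(x)$, and (6) still holds. Its second bound now also uses $\|I-\Pi\|\le1$, and its fourth uses $(I-\Pi)S(I-\Pi)\preceq S$. The same calculation applies.

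*Part (b).* Let $(M_t)_{t\in T}$ be the left flattening of $H$, and let $v(\beta,b)=1\{b=x_\beta\}$. Then $Xv=Z_T$, and $\sum_t\|M_tv\|^2\le mqQ$ by (5).

The matrix $W_1$ is block diagonal in $(c,\alpha)$. Each block is positive semidefinite and has $q$ diagonal sub-blocks, indexed by $\xi$. By (4), each sub-block is at most $\theta Q^2I$. Hence $W_1\preceq q\theta Q^2I=\tau I$. Taking the supremum over unit vectors $u$ in Lemma 4(b), and using (3),
$$
\|Z_T\|^2\le2\Lambda(mqQ+q\theta Q^2N)\le4\Lambda qQm .
$$
The proof for $\tilde Z_T$ is symmetric. ∎

## B Proof for the quadratic form

*Proof of Lemma 6.* Define $u(\alpha,a,\beta,b)=v(\beta,b,\alpha,a)=1\{a=x_\alpha,\ b=x_\beta\}$, so that $\|u\|^2,\|v\|^2\le N^2$. By (2),
$$
\Gamma_\chi:=\sum_{t\in L_\chi}y_t\,u^\top M^\chi_tv=\sum_{t\in L_\chi,\ s\in R_\chi,\ c_s=c_t}y_sy_t\,p_t^\top K_{c_t}p_s .
$$
A pair with disjoint petals appears in this sum for a fraction $16^{-h}$ of the colorings. Any other pair never appears. Therefore the average of $\Gamma_\chi$ over $\mathcal F$ is $16^{-h}\Gamma_0$.

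Again by (2),
$$
\begin{aligned}
\|M_t^\chi v\|^2&=\sum_a\sum_{\beta,b}\big(p_t(a,x_{\beta_t})^\top K_{c_t}\tilde Z_{R_\chi}(c_t,\beta,b)\big)^2,\\
\|(M_t^\chi)^\top u\|^2&=\sum_b\sum_{\alpha,a}\big(p_t(x_{\alpha_t},b)^\top K_{c_t}Z_{R_\chi}(c_t,\alpha,a)\big)^2 .
\end{aligned}\tag{7}
$$
Let $V_\chi$ be the sum of both expressions over $t\in L_\chi$.

Condition on the center symbols and on the petal symbols of the second color. These determine $y_s$ for $s\in R_\chi$, and hence $Z_{R_\chi}$ and $\tilde Z_{R_\chi}$. For $t\in L_\chi$, the values $x_{\alpha_t}$ and $x_{\beta_t}$ remain uniform. Thus
$$
\mathbb E\sum_{t\in L_\chi:\,c_t=c}\ \sum_ap_t(a,x_{\beta_t})p_t(a,x_{\beta_t})^\top\preceq Q\,\Omega_c ,
$$
and likewise with the two tuples exchanged. Since $K_c\Omega_cK_c\preceq DI$, the conditional mean of $V_\chi$ is at most
$$
QD\big(\|Z_{R_\chi}\|^2+\|\tilde Z_{R_\chi}\|^2\big).
$$

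Let $\mathcal E_\chi$ be the event that both of these squared norms are at most $4\Lambda qQm$. It is determined by the conditioning, so $\mathbb E[V_\chi1_{\mathcal E_\chi}]\le V$. By Markov's inequality, outside an event of probability at most $\varepsilon$, the average of $V_\chi1_{\mathcal E_\chi}$ over $\mathcal F$ is at most $V/\varepsilon$.

Now suppose the checks pass. Then every $\mathcal E_\chi$ holds, by Lemma 5(b). With $\tau=V/(\varepsilon N^2)$, Lemma 4(b) gives
$$
|\Gamma_\chi|\le\sqrt{\Lambda/\tau}\,(V_\chi+\tau N^2).
$$
Averaging over $\chi$, we obtain
$$
16^{-h}|\Gamma_0|\le2N\sqrt{\Lambda V/\varepsilon}\le6\Lambda NQm\sqrt{q/(n\varepsilon)} .\qquad∎
$$

## C Proofs of the power guarantees

*Proof of Theorem 1.* If $k$ is even or $q\ge n$, the result is the case $\ell=1$ of Theorem 3, proved below. So let $k=2h+1$ and $q\le n$, and use the test of Section 2.3.

**Step 1: A uniform string.** The test runs at most $q^{k-3}(4+3(2n)^{4h})$ checks, on matrices with at most $(nq)^k$ rows and columns. The matrices in items 1 and 2 do not depend on $y$. Those in item 3 depend only on $(y_s)_{s\in R_\chi}$, and $R_\chi$ is disjoint from $L_\chi$. By Lemma 4(a) and a union bound, the test accepts with probability at most $\delta$ for a suitable $\Lambda=O_k(\log(nq/\delta))$.

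It remains to prove the following claim: *if at least $B_k$ outputs remain after partitioning and $y=G(x)$, then all checks pass with probability at most $2\varepsilon$.* The theorem follows on decreasing $\varepsilon$ by a constant factor. We argue by induction on $k$.

If the preliminary step applies, condition on the two chosen blocks. For their true values, the retained outputs form a generator of locality $k-2$ with a uniform seed and at least $B_{k-2}$ outputs. Each of these outputs reads one block from each remaining part, so the induction hypothesis applies. Assume from now on that the preliminary step does not apply and that all checks pass.

**Step 2: The sum of squares is large.** Since $\sum_ty_tP_t(x)=m$, Lemma 5(a) gives $\sum_ty_tH_t(x)\ge m/2$. Put $z_c=\sum_{t:c_t=c}y_tp_t$. Then $\sum_cz_c(x_c)\ge m/2$ and $\Gamma=\sum_cz_c^\top K_cz_c$.

We have $\|H_t^\xi\|_F\le\|P_t^\xi\|_F=Q$, so the diagonal entries of $\Omega_c$ are at most $m_c$. By Cauchy–Schwarz,
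$$
\frac{m^2}4\le\Gamma\sum_cK_c^{-1}(x_c,x_c)\le\Gamma\sum_c\Big(1+\frac{m_c}D\Big)\le2n\Gamma. \tag{8}
$$
Thus $\Gamma\ge m^2/(8n)$.

**Step 3: The deleted terms are small.** First let $k=3$. Let $\Gamma_\alpha$, $\Gamma_\beta$ and $\Gamma_{\alpha\beta}$ be the parts of $\Gamma$ with $\alpha_s=\alpha_t$, with $\beta_s=\beta_t$, and with both. Inclusion–exclusion gives
$$
\Gamma_0=\Gamma-\Gamma_\alpha-\Gamma_\beta+\Gamma_{\alpha\beta}.
$$
The last term is a sum of nonnegative quadratic forms. Since $K_c\preceq I$, Lemma 5(b) gives
$$
\Gamma_\alpha\le\sum_{c,\alpha}\|Z_{[m]}(c,\alpha,x_\alpha)\|^2\le4\Lambda q^2m,
$$
and the same bound holds for $\Gamma_\beta$. As $q\le n$, we have $m\ge B_3\ge128\Lambda nq^2$. Hence $\Gamma_0\ge\Gamma-m^2/(16n)$.

Now let $k\ge5$. Each output shares its center and a petal block with at most $2hB_{k-2}$ outputs, counting itself. Also $\mathbb E\|p_t\|^2\le q$, so $\mathbb E\|p_s\|\|p_t\|\le q$ for all $s,t$. It follows that $\mathbb E|\Gamma-\Gamma_0|\le2hqmB_{k-2}$. Outside an event of probability at most $\varepsilon$,
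$$
|\Gamma-\Gamma_0|\le\frac{2hqmB_{k-2}}\varepsilon=\frac{mB_k}{16n}\le\frac{m^2}{16n}.
$$

**Step 4: Conclusion.** In both cases $\Gamma_0\ge m^2/(16n)$. Outside a further event of probability at most $\varepsilon$, Lemma 6 then gives
$$
m\le96\cdot16^h\Lambda\,\varepsilon^{-1/2}(nq)^{k/2}.
$$
This contradicts $m\ge B_k$, because $\kappa_k>96\cdot16^h$. The claim follows. ∎

*Proof of Theorem 2.* Omit the preliminary step, and make three changes to the test:

- Take $K_c=(1+m_c/D)^{-1}I$.
- Let $\mathcal F$ be a pairwise independent family of at most $4m^2$ uniform two-colorings of the *outputs*, with color classes $L_\chi$ and $R_\chi$.
- Run item 3 at level $qV/N^2$.

Step 1 applies with $\Lambda=O_k(\log(mnq/\delta))$. For $C_k$ large enough, the hypothesis ensures that $m>384\Lambda\sqrt q\,(nq)^{k/2}$ after partitioning.

Let $y=G(x)$ for any $x$, and suppose that all checks pass. Inequality (8) still holds. By (5), the terms of $\Gamma$ with $s=t$ sum to at most $qQm\le m^2/(16n)$. Each ordered pair $s\ne t$ appears in $\Gamma_\chi$ for a quarter of the colorings. Hence the average of $\Gamma_\chi$ is at least $m^2/(64n)$.

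Apply Cauchy–Schwarz to (7), then (5) and the bound $m_c(1+m_c/D)^{-2}\le D$. With Lemma 5(b), this gives
$$
V_\chi\le qQD\big(\|Z_{R_\chi}\|^2+\|\tilde Z_{R_\chi}\|^2\big)\le qV .
$$
Lemma 4(b) now yields $|\Gamma_\chi|\le2N\sqrt{\Lambda qV}\le6\Lambda NQmq/\sqrt n$ for every $\chi$. Comparing the two bounds gives $m\le384\Lambda\sqrt q\,(nq)^{k/2}$, a contradiction. ∎

*Proof of Theorem 3.* Suppose first that $q\ge n/\ell$, so that $m_*(\ell)=\ell(n/\ell)^k$. Divide the blocks into at most $2n/\ell$ groups of size at most $\ell$. Some $k$-tuple of groups contains all the blocks read by $m'\ge m(2n/\ell)^{-k}$ outputs. These outputs take at most $q^{k\ell}$ joint values. Enumerate the values, and accept if $y$ matches one of them. Every $G(x)$ is accepted. A uniform string is accepted with probability at most $q^{k\ell}2^{-m'}$, which is at most $\delta$ for $C_k$ large enough.

Now let $k=2h$ and $q<n/\ell$. Write $\alpha_t$ and $\beta_t$ for the first and last $h$ blocks of output $t$. Let $A_t$ act on $(\mathbb R^{nq})^{\otimes h}$, with entry $P_t(a,b)$ at $((\alpha_t,a),(\beta_t,b))$ and zeros elsewhere. Arrange the factors of $(\mathbb R^{nq})^{\otimes h\ell}$ in $h$ groups of $\ell$. For $i\in[\ell]^h$, let $A_t^{(i)}$ apply $A_t$ to factor $i_j$ of group $j$, for $j\le h$. Put
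$$
M_t=\ell^{-h}\sum_iA_t^{(i)},\qquad \phi=n^{-1/2}\sum_{v\in[n]}e_{(v,x_v)},\qquad \psi=\phi^{\otimes h\ell}.
$$
Then $\|\psi\|=1$ and $\psi^\top M_t\psi=n^{-h}G_t(x)$.

Suppose $i$ and $i'$ agree exactly on a set $I\subseteq[h]$. Contract the factors of $A_t\phi^{\otimes h}$ outside $I$ with $\phi$. The squared norm of the resulting vector equals $\langle A_t^{(i)}\psi,A_t^{(i')}\psi\rangle$. This vector has $q^{|I|}$ nonzero entries, each of squared size $n^{-2h+|I|}$. At most a fraction $\ell^{-|I|}$ of the pairs $(i,i')$ agree on $I$. Therefore
$$
\|M_t\psi\|^2\le n^{-2h}\sum_{I\subseteq[h]}(nq/\ell)^{|I|}\le n^{-2h}(2nq/\ell)^h ,
$$
and the same bound holds for $M_t^\top$.

Run one check, with $\tau=mn^{-2h}(2nq/\ell)^h$ and $\Lambda=\lceil2\log(2(nq)^{h\ell}/\delta)\rceil$. By Lemma 4(a), it fails on a uniform string with probability at most $\delta$. If it passes on $G(x)$, then Lemma 4(b) with $u=v=\psi$ gives $m^2n^{-2h}\le4\Lambda\tau$, that is, $m\le4\Lambda(2nq/\ell)^h$. This contradicts the hypothesis for $C_k$ large enough. ∎

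## D Proof of the lower bound

*Proof of Theorem 7.* Two distinct symbols have the same value of $r_i$ with probability $1/(q-1)$, and in that case their signs $\sigma_i$ are opposite. Averaging over the table and the bijections gives
$$
\mathbb E[P(a)P(a')]=\prod_{i=1}^k\omega(a_i,a_i'),
$$
where $\omega=1$ on equal symbols and $\omega=-1/(q-1)$ otherwise.

Fix a set $T$ of $d\le\ell$ outputs, and let $d_v$ be the number of them that read block $v$. Write the squared mean using two independent seeds. Conditionally on the blocks that are read,
$$
\mathbb E\Big(\mathbb E_x\prod_{t\in T}G_t(x)\Big)^2=\prod_vg(d_v),\qquad g(j)=\frac1q+\Big(1-\frac1q\Big)\Big(\frac{-1}{q-1}\Big)^j .
$$
Here $g(0)=1$, $g(1)=0$, and $0\le g(j)\le2/q$ for $j\ge2$.

The $k$ sets of blocks are sampled independently. The unconditional mean is therefore $w_d^k$, where $w_d$ is the mean of $\prod_vg(d_v)$ over one set. A nonzero contribution requires the $d$ draws from that set to occupy $j\le d/2$ blocks. In particular $w_1=0$. With $\rho=d/n'$,
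$$
w_d\le\sum_{1\le j\le d/2}\binom{n'}j\Big(\frac j{n'}\Big)^d\Big(\frac2q\Big)^j
\le(2\mathrm e)^{d/2}\sum_{1\le j\le d/2}q^{-j}\rho^{d-j}
\le\big(11\rho\max\{\rho,1/q\}\big)^{d/2}.
$$
The last step uses $d/2\le2^{d/2}$ and $4\mathrm e<11$.

Let $\mu(d)=d\big((n'/d)\min\{n'/d,q\}\big)^{k/2}$. This is nonincreasing in $d$ because $k\ge2$. Also $\mu(\ell)\ge(2k)^{-k}m_*(\ell)$, because $n'\ge n/(2k)$. Taking $\gamma_k=(\mathrm e\,11^{k/2}(2k)^k)^{-1}$, we conclude that
$$
\mathbb E\,\mathrm{Adv}_\ell(G)^2=\sum_{d=2}^\ell\binom md w_d^k\le\sum_{d=2}^\ell\Big(\frac{\mathrm e\,11^{k/2}\,m}{\mu(d)}\Big)^d\le\sum_{d\ge2}\eta^d\le2\eta^2 .\qquad∎
$$
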